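# The equational theory of the Weihrauch degrees with composition, iteration and parallel product

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pradic axiomatized the inequalities over $0,1,\top,\sqcup,\sqcap,\star,{}^\diamond$ that hold in the partial Weihrauch degrees, and showed that they are decidable in exponential time. We strengthen this in three ways. We give a complete axiomatization for the ordinary Weihrauch degrees. We show that validity is PSPACE-complete, as Pradic conjectured, and PSPACE-hard already for $\sqcup$ and $\star$ alone. Finally, we add the parallel product $\times$ and show that the equational theory of the Weihrauch degrees remains decidable, but becomes NEXPTIME-hard. The main tool is a finite model theorem.

## 1. Introduction

### 1.1 Setting

Let $\mathcal N=\mathbb N^{\mathbb N}$, and write $k\cdot x$ for application in Kleene's second algebra. A *problem* $P$ consists of a set $\operatorname{dom}P\subseteq\mathcal N$ of instances and a set $P(u)\subseteq\mathcal N$ of solutions for each instance $u$. It is *ordinary* if every instance has a solution, and *pointed* if it has a computable instance.

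We write $P\le_WQ$ if there are partial computable $\Phi,\Psi$ such that $\Phi(u)\in\operatorname{dom}Q$ for all $u\in\operatorname{dom}P$, and $\Psi(u,y)\in P(u)$ for all $y\in Q(\Phi(u))$. The degrees of ordinary problems are the Weihrauch degrees. The degrees of all problems are the *partial* Weihrauch degrees.

We use the standard operations [2, 13].

- $0$ has no instance. $1$ has one computable instance with one computable solution. $\top$ has one computable instance with no solution.
- An instance of $P\sqcup Q$ is a tagged instance of $P$ or of $Q$, with the same solutions.
- An instance of $P\sqcap Q$ or $P\times Q$ is a pair of instances. For $\sqcap$, a solution is a tagged solution to one of them. For $\times$, it is a pair of solutions.
- An instance of $Q\star P$ is a pair $\langle u,k\rangle$ with $u\in\operatorname{dom}P$ and $k\cdot x\in\operatorname{dom}Q$ for all $x\in P(u)$. Its solutions are the pairs $\langle x,y\rangle$ with $x\in P(u)$ and $y\in Q(k\cdot x)$.
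- $P^\diamond$ is defined inductively by $P^\diamond=1\sqcup(P^\diamond\star P)$.

These operations are monotone, and all except $\top$ preserve ordinary problems. **We write $P;Q$ for $Q\star P$**, so that calls are read from left to right.

Terms are built from variables, called *letters*, by these operations. The size $|g|$ of a term is the number of nodes in its syntax tree. An inequality $e\le f$ is *valid* in a class of problems if $e\le_Wf$ under every interpretation of the letters in that class.

### 1.2 Previous results

Pauly [11] asked which fragments of the theory of the Weihrauch degrees can be axiomatized. Neumann, Pauly and Pradic [10] treated $\sqcup,\sqcap,\times$ and finite parallelization, without composition. They showed that validity is complete for the third level of the polynomial hierarchy.

Pradic [13] treated $\times$-free terms. Her theory, which we call $\mathsf{RSKA}$, consists of the axioms of a distributive lattice with bounds $0,\top$, the axioms of an ordered monoid $(\star,1)$, and

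$$a\star0\le0,\qquad \top\le a\star\top,\qquad (a\star b)\sqcap c\le(a\sqcap c)\star b,$$
$$a\star(b\sqcup c)\le(a\star b)\sqcup(a\star c),\qquad (a\star b)\sqcap(a\star c)\le a\star(b\sqcap c),$$
$$1\le a^\diamond,\qquad a^\diamond\star a\le a^\diamond,\qquad a\sqcap(b\star c)\le b\ \Rightarrow\ a\sqcap(b\star c^\diamond)\le b.$$

She proved that $\mathsf{RSKA}$ is sound and complete for the partial degrees, and characterized validity by a Büchi game. She showed that validity is in EXPTIME, is PSPACE-hard (also for pointed degrees), and is coNP-hard without $\sqcap$.

She conjectured membership in PSPACE, asked whether the coNP bound is tight, and left open the axiomatization of the ordinary degrees. She proposed adding $\times$ as future work. I know of no later progress on these questions.

### 1.3 New results

**Theorem A.** Let $\mathsf{RSKA}_0$ be obtained from $\mathsf{RSKA}$ by deleting $\top$ and its two axioms and adding $0\star a\le0$. An inequality over $0,1,\sqcup,\sqcap,\star,{}^\diamond$ is valid in the Weihrauch degrees if and only if it is derivable in $\mathsf{RSKA}_0$.

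**Theorem B.** Validity over $0,1,\sqcup,\sqcap,\star,{}^\diamond$ is PSPACE-complete for the Weihrauch degrees, for the pointed Weihrauch degrees, and (allowing $\top$) for the partial degrees. For the Weihrauch degrees and the partial degrees, it is PSPACE-hard already over $\sqcup,\star$.

Thus the conjectured upper bound holds, and the coNP bound is not tight unless NP = PSPACE.

**Theorem C.** Validity in the Weihrauch degrees over $0,1,\sqcup,\sqcap,\times,\star,{}^\diamond$ is decidable. It is in 2-NEXPTIME and is NEXPTIME-hard.

The common source of these results is the next theorem. Finite Kripke models are defined in §2, and the finite *test* in §4.

**Main Theorem.** Let $e,f$ be terms such that $e$ does not contain both $0$ and $\times$. The following are equivalent.

1. $e\le f$ is valid in the partial Weihrauch degrees.
2. $e\le f$ holds in all finite Kripke models.
3. $(e,f)$ passes the test.

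If $e$ is $0$-free, they are also equivalent to:

4. $e\le f$ is valid for ordinary problems.

If $e$ and $f$ are $\times$-free, they are also equivalent to:

5. $e\le f$ has an $\mathsf{RSKA}$-derivation that does not mention $\top$ unless $e$ or $f$ does.

From [13] we use only the soundness of $\mathsf{RSKA}$ and the lower bound for pointed degrees.

Several ingredients have precedents. Viewing problems as strong monotone operators is standard [1, 8, 14]. Maximal points and closure sets come from modal logic [4, 5]. Lemma 3.1 is motivated by the connection between iteration and closure under a problem [6, 15]. Independent Turing degrees are used for counterexamples in [10, 13].

## 2. Models

Fix $e,f$. We consider only terms over the finite set $\Sigma$ of letters occurring in them.

A *model* is a distributive lattice $H$ with top $\mathsf{tt}$ and bottom $\mathsf{ff}$, together with a monotone map $x\mapsto g(x)$ for each term $g$, satisfying the following laws.

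- **(M1)** $p\wedge g(x)\le g(p\wedge x)$.
- **(M2)** $0(x)=\mathsf{ff}$, $\ 1(x)=x$, $\ \top(x)=\mathsf{tt}$, $\ (g\sqcup h)(x)=g(x)\vee h(x)$, $\ (g\sqcap h)(x)=g(x)\wedge h(x)$, and $(g;h)(x)=g(h(x))$.
- **(M3)** $x\vee g(g^\diamond(x))\le g^\diamond(x)$. If $p\wedge g(x)\le x$, then $p\wedge g^\diamond(x)\le x$.
- **(M4)** $g(x)\wedge h(y)\le(g\times h)(x\wedge y)$, and $(g\times h)(x)\le h(\mathsf{tt})\wedge g(h(x))$.

We also allow signatures without $\times$ or $\top$, dropping the corresponding laws. We often use (M1) in the form

$$p\wedge x\le y\quad\Longrightarrow\quad p\wedge g(x)\le g(y).\tag{S}$$

### 2.1 Finite Kripke models

Let $K$ be a finite poset of *worlds*, and let $H$ be its lattice of upsets. Choose for each letter a monotone map satisfying (M1). Extend to all terms by (M2) and

$$(g\times h)(\varphi)=\bigcup\{g(\alpha)\cap h(\beta):\alpha,\beta\in H,\ \alpha\cap\beta\subseteq\varphi\},$$
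$$g^\diamond(\varphi)=\bigcup_j\varphi_j,\qquad\text{where }\varphi_0=\varphi,\quad\varphi_{j+1}=\varphi\cup g(\varphi_j).$$

This is a model. Law (M1) follows by induction on terms: for $\times$ replace $\alpha$ by $p\cap\alpha$, and for $\diamond$ use induction on $j$. The first half of (M3) holds because the chain $(\varphi_j)$ stabilizes. The second follows from (S) by induction on $j$. The first half of (M4) is immediate. For the second, two uses of (M1) give $g(\alpha)\cap h(\beta)\subseteq g(h(\alpha\cap\beta))$.

We say that $e\le f$ *holds* in this model if $e(\varphi)\subseteq f(\varphi)$ for every upset $\varphi$.

### 2.2 The realizability model

For $A,B\subseteq\mathcal N$, let $A\wedge B$ be the set of pairs and $A\vee B$ the tagged union. Put

$$A\to B=\{k:\forall x\in A\ \ k\cdot x\in B\},\qquad P[A]=\{\langle u,k\rangle:u\in\operatorname{dom}P,\ k\in P(u)\to A\}.$$

An *assignment* $\sigma$ maps propositional variables, which are distinct from letters, to subsets of $\mathcal N$. A *predicate* $X$ maps assignments to subsets of $\mathcal N$. A variable $p$ is identified with the predicate $\sigma\mapsto\sigma(p)$.

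Write $X\le X'$ if a single partial computable function maps $X(\sigma)$ into $X'(\sigma)$ for all $\sigma$. Up to equivalence, predicates form a bounded distributive lattice under the pointwise operations.

Define $(\exists p\,X)(\sigma)=\bigcup_AX(\sigma[p:=A])$. Then $X\le\exists p\,X$. If $W$ does not depend on $p$, then $(\exists p\,X)\wedge W=\exists p\,(X\wedge W)$, and $X\le W$ implies $\exists p\,X\le W$. We call this last rule *elimination*.

Given an interpretation of the letters by problems, put $g(X)(\sigma)=g[X(\sigma)]$.

**Lemma 2.1.** This is a model, and it has the following properties.

(a) If $e(r)\le f(r)$ for a propositional variable $r$, then $e\le_Wf$. If $e\le_Wf$, then $e(X)\le f(X)$ for all $X$.

(b) If $X$ does not depend on $p,q$, then
$$(g\times h)(X)\le\exists p\,\exists q\,\big(g(p)\wedge h(q)\wedge(p\wedge q\to X)\big).$$

*Proof.* Monotonicity, (M1), (M2), (M4) and the first half of (M3) are witnessed by pairing, composition and currying. For example, (M1) is witnessed by $\langle z,\langle u,k\rangle\rangle\mapsto\langle u,\lambda x.\langle z,k\cdot x\rangle\rangle$.

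For the second half of (M3) we argue as in [13, 15]. Let $R$ witness $p\wedge g(X)\le X$. Define $R'$ by the recursion theorem. If $u$ is the trivial instance of $g^\diamond$, with solution $*$, put $R'(z,\langle u,k\rangle)=k\cdot *$. If $u$ is a tagged pair $\langle u_1,k_1\rangle$, put
$$R'(z,\langle u,k\rangle)=R\big(z,\langle u_1,\lambda x.\,R'(z,\langle k_1\cdot x,\lambda y.\,k\cdot\langle x,y\rangle\rangle)\rangle\big).$$
Induction on the generation of $\operatorname{dom}g^\diamond$ shows that $R'$ witnesses $p\wedge g^\diamond(X)\le X$.

For (a), apply the witness to $\langle u,\mathrm{id}\rangle$, taking $\sigma(r)$ to be the solution set of $u$. We obtain, computably in $u$, an instance of $f$ and a code sending its solutions to solutions of $u$. The converse follows by composing with the reduction.

For (b), send $\langle\langle u,v\rangle,k\rangle$ to $\langle\langle u,\mathrm{id}\rangle,\langle v,\mathrm{id}\rangle,k\rangle$, taking $p,q$ to be the solution sets of $u,v$. ∎

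### 2.3 The syntactic model

Suppose that $e,f$ are $\times$-free. Work in $\mathsf{RSKA}$, omitting $\top$ and its axioms if $\top$ occurs in neither term. Order the terms of this signature by

$$x\preceq y\quad\Longleftrightarrow\quad e\sqcap x\le y\text{ is derivable}.$$

The quotient is a distributive lattice with bottom $0$ and top $e$.

Put $g(x)=x\star g$. This map is monotone because $e\sqcap(x\star g)\le(e\sqcap x)\star g$. The same axiom gives (M1). The monoid, absorption and distributivity axioms give (M2). The three axioms for $\diamond$ give (M3), using $e\sqcap p$ as the induction parameter.

## 3. Maximal filters

For a set $O$ of letters and a set $\Delta$ of terms, define a truth value $\omega_g=\omega_g(O,\Delta)$ as follows.

- $\omega_a$ holds iff $a\in O$. The values $\omega_0,\omega_1$ are false, and $\omega_\top$ is true.
- $\omega_{g\sqcup h}=\omega_g\vee\omega_h$, $\ \omega_{g\sqcap h}=\omega_g\wedge\omega_h$, and $\omega_{g^\diamond}=\omega_g$.
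- If $g$ is $g_1;g_2$ or $g_1\times g_2$, then $\omega_g$ holds iff $g\in\Delta$ and $\omega_{g_1}\vee\omega_{g_2}$ holds.

The value $\omega_g$ is monotone in $\Delta$, and only subterms of $g$ matter.

Let $w$ be an element of a model. A filter $F$ is *$w$-maximal* if it is maximal among the filters omitting $w$. By Zorn's lemma, every $x\not\le w$ belongs to such a filter. Maximality gives

$$x\notin F\quad\Longleftrightarrow\quad p\wedge x\le w\text{ for some }p\in F.\tag{1}$$

By distributivity, $F$ is prime. Call $g$ *open* if $g(w)\in F$, and put

$$O_F=\{a\in\Sigma:a\text{ is open}\},\qquad\Delta_F=\{g:g(\mathsf{tt})\in F\}.$$

Informally, $F$ is a stock of information, and $g$ is open if the stock contains an instance of $g$ but no solution to it.

**Lemma 3.1.** Let $F$ be $w$-maximal.

(a) If $g(x)\in F$ and $x\notin F$, then $g$ is open.

(b) A term $g$ is open iff $\omega_g(O_F,\Delta_F)$ holds.

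*Proof.* Part (a) follows from (1) and (S). We prove (b) by induction. Letters, constants, $\sqcup$ and $\sqcap$ are immediate.

Let $g=h^\diamond$. If $h$ is open, so is $g$, because $h(w)\le h(g(w))\le g(w)$. If $h$ is not open, then $p\wedge h(w)\le w$ for some $p\in F$. By (M3), $p\wedge g(w)\le w$, so $g$ is not open.

Let $g$ be $g_1;g_2$ or $g_1\times g_2$. If $g$ is open, then $g\in\Delta_F$ and $g_1(g_2(w))\in F$. By (a), $g_1$ or $g_2$ is open.

Conversely, suppose that $g\in\Delta_F$ and that $g_1$ or $g_2$ is open. For $\times$, (M4) gives $g_1(\mathsf{tt}),g_2(\mathsf{tt})\in F$. It also shows that both $g_1(w)\wedge g_2(\mathsf{tt})$ and $g_1(\mathsf{tt})\wedge g_2(w)$ lie below $g(w)$. So $g$ is open.

For composition, we have $g_1(g_2(\mathsf{tt}))\in F$, and (M1) gives $w\wedge g_2(\mathsf{tt})\le g_2(w)$. There are three cases.

- If $g_2$ is open, use $g_2(w)\wedge g_1(\mathsf{tt})\le g(w)$.
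- If $g_1$ is open and $g_2(\mathsf{tt})\in F$, use $g_2(\mathsf{tt})\wedge g_1(w)\le g(w)$, which follows from (S).
- If $g_2(\mathsf{tt})\notin F$, take $p\in F$ with $p\wedge g_2(\mathsf{tt})\le w$. Then $p\wedge g_2(\mathsf{tt})\le g_2(w)$, so $p\wedge g_1(g_2(\mathsf{tt}))\le g(w)$.

In each case $g(w)\in F$. ∎

For a world $v$ of a finite Kripke model, put $w_v=\{v':v'>v\}$. The filter of upsets containing $v$ is $w_v$-maximal. So Lemma 3.1 applies, with $g$ *open at $v$* iff $v\in g(w_v)$.

**Corollary 3.2.** In a finite Kripke model, $v\in g^\diamond(\varphi)$ iff $g$ is open at every $v'\ge v$ outside $\varphi$.

*Proof.* The forward implication follows from Lemma 3.1, since $\omega_{g^\diamond}=\omega_g$. For the converse, use downward induction on $v'\ge v$. If $w_{v'}\subseteq g^\diamond(\varphi)$, the hypothesis gives $v'\in\varphi\cup g(g^\diamond(\varphi))\subseteq g^\diamond(\varphi)$. ∎

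## 4. The test

### Facts

Let $I$ be the set of occurrences of subterms in $f$. We call its elements *names*. Fix a propositional variable $r$.

An *expression* is a formal string $\langle g_1\rangle\cdots\langle g_m\rangle z$, where $m\ge0$ and $z$ is $\mathsf{tt}$ or a propositional variable. Informally, $\langle g\rangle s$ says that we hold an instance of $g$ all of whose solutions yield $s$.

The set $T$ of *facts* is generated by $\langle e\rangle r$ and the expressions $\langle h\rangle\mathsf{tt}$, for $h$ a letter or a subterm of $e$, under these rules.

- From $\langle g\rangle s$ obtain $s$.
- From $\langle g\sqcup h\rangle s$ or $\langle g\sqcap h\rangle s$ obtain $\langle g\rangle s$ and $\langle h\rangle s$.
- From $\langle g;h\rangle s$ obtain $\langle g\rangle\langle h\rangle s$.
- From $t=\langle g\times h\rangle s$ obtain, for each name $i$, the pair $\iota=(t,i)$ and the expressions $\langle g\rangle p_\iota$ and $\langle h\rangle q_\iota$. Here $p_\iota,q_\iota$ are new variables. We call $\iota$ a *copy* of $t$.

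A copy represents one particular instance of a product. We need several because two parallel branches of $f$ may receive different instances of the same subterm of $e$.

The number of facts generated by $\langle g\rangle s$ but not by $s$ is at most $N(g)$. Here $N(g\times h)=1+|I|(3+N(g)+N(h))$, the other binary operations give $1+N(g)+N(h)$, and all remaining terms give $1$. With $n=|e|+|f|$, it follows that

$$|T|=O(n^2)\ \text{ if $e$ is $\times$-free},\qquad |T|\le n^{O(n)}\ \text{ in general}.\tag{2}$$

An expression *rests on* $\iota$ if it ends in $p_\iota$ or $q_\iota$. A copy $(t,i)$ rests on $\iota$ if $t$ does. A set of facts is *grounded* if it contains every copy on which one of its members rests.

### States

For $Y\subseteq T$, put $\Delta_Y=\{h:\langle h\rangle\mathsf{tt}\in Y\}$. A *label* of $Y$ is a set $O\subseteq\Sigma\cap\Delta_Y$ such that

$$\langle g\rangle s\in Y\text{ and }s\notin Y\quad\Longrightarrow\quad\omega_g(O,\Delta_Y).\tag{3}$$

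A *state* is a grounded set $Y\subseteq T$ that has a label and satisfies the following conditions.

- $\mathsf{tt}\in Y$, and no $\langle0\rangle s$ is in $Y$. If $\langle1\rangle s\in Y$, then $s\in Y$.
- If $\langle g\sqcup h\rangle s\in Y$, then $\langle g\rangle s\in Y$ or $\langle h\rangle s\in Y$. If $\langle g\sqcap h\rangle s\in Y$, then both are in $Y$.
- If $\langle g;h\rangle s\in Y$, then $\langle g\rangle\langle h\rangle s\in Y$.
- If $\langle g\times h\rangle s\in Y$, then some copy of it is in $Y$.
- If $\iota\in Y$ is a copy of $\langle g\times h\rangle s$, then $\langle g\rangle p_\iota,\langle h\rangle q_\iota\in Y$. If moreover $p_\iota,q_\iota\in Y$, then $s\in Y$.

Let $\mathcal S$ be the set of states, ordered by inclusion. For each term $g$ define a monotone map $[g]$ on the upsets of $\mathcal S$. For constants, $\sqcup$, $\sqcap$, composition and $\times$, use the same clauses as in §2.1. The two remaining clauses are:

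- $Y\in[a]\varphi$ iff there is $\langle a\rangle s\in Y$ such that every state containing $Y\cup\{s\}$ lies in $\varphi$.
- $Y\in[g^\diamond]\varphi$ iff $\omega_g\big(O,\{h:Y'\in[h]\mathcal S\}\big)$ holds for every state $Y'\supseteq Y$ outside $\varphi$ and every label $O$ of $Y'$.

In the last clause $h$ ranges over subterms of $g$, so this is a recursion on terms. No fixed point is computed.

**Definition.** The pair $(e,f)$ *passes the test* if every state containing $\langle e\rangle r$ lies in $[f]\mathcal S_r$, where $\mathcal S_r=\{Y\in\mathcal S:r\in Y\}$.

## 5. Passing the test gives a reduction and a derivation

In this section $H$ is either the realizability model of an arbitrary interpretation or, if $e,f$ are $\times$-free, the syntactic model.

Each fact $t$ has a meaning $\lceil t\rceil\in H$. Variables and $\mathsf{tt}$ mean themselves, and $\lceil\langle g\rangle s\rceil=g(\lceil s\rceil)$. A copy $\iota$ of $\langle g\times h\rangle s$ means

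$$g(p_\iota)\wedge h(q_\iota)\wedge(p_\iota\wedge q_\iota\to\lceil s\rceil).$$

Put $\lceil Z\rceil=\bigwedge_{t\in Z}\lceil t\rceil$. Let $V(Z)$ consist of $r$ and the variables $p_\iota,q_\iota$ with $\iota\in Z$. If $Z$ is grounded, then $\lceil Z\rceil$ depends only on $V(Z)$.

In the syntactic model there are no copies. There we let $r$ mean the term $1$, and all quantifiers and dependence conditions below are void.

For $J\subseteq I$, write $Z\subseteq_JY$ if $Z\subseteq Y$ and every copy in $Y\setminus Z$ has its name in $J$.

**Lemma 5.1.** Let $Z$ be grounded and $i\in I$. Suppose that $w$ depends only on $V(Z)$ and $\lceil Z\rceil\not\le w$. Then there are a state $Y$ with $Z\subseteq_{\{i\}}Y$ and a $w$-maximal filter $F$ such that $\lceil Y\rceil\in F$ and $O_F$ is a label of $Y$.

*Proof.* Choose a maximal grounded $Y$ with $Z\subseteq_{\{i\}}Y$ and $\lceil Y\rceil\not\le w$. Choose a $w$-maximal filter $F$ containing $\lceil Y\rceil$. By maximality of $Y$, an expression $t\in T$ that rests on no copy outside $Y$ satisfies

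$$t\in Y\iff\lceil t\rceil\in F.$$

Since $F$ is a proper prime filter, this gives all the listed conditions on states except the existence of copies. It also shows that $\Delta_Y$ and $\Delta_F$ agree on letters and on subterms of $e$. We have $O_F\subseteq\Delta_F$ by monotonicity, so Lemma 3.1 shows that $O_F$ is a label of $Y$.

Finally, let $t=\langle g\times h\rangle s\in Y$, and suppose that $\iota=(t,i)\notin Y$. The set $Y\cup\{\iota\}$ is grounded, so maximality gives $\lceil Y\rceil\wedge\lceil\iota\rceil\le w$. None of $\lceil Y\rceil,\lceil s\rceil,w$ depends on $p_\iota,q_\iota$. Elimination and Lemma 2.1(b) give $\lceil Y\rceil\le w$, a contradiction. ∎

For an occurrence $g$ of a subterm in $f$, let $I(g)$ be the set of occurrences inside it, including itself. For a state $Y$ and an upset $\varphi\subseteq\mathcal S$, put

$$E_g(Y,\varphi)=\bigvee\Big\{\exists\big(V(Y')\setminus V(Y)\big)\,\lceil Y'\rceil\ :\ Y'\in\varphi,\ Y\subseteq_{I(g)}Y'\Big\}.$$

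This depends only on $V(Y)$.

**Lemma 5.2.** If $Y\in[g]\varphi$, then $\lceil Y\rceil\le g(E_g(Y,\varphi))$.

*Proof.* Write $E=E_g(Y,\varphi)$. We first note:

$(*)$ If $Z$ is grounded, $Y\subseteq_{I(g)}Z$, and every state containing $Z$ lies in $\varphi$, then $\lceil Z\rceil\le E$.

Otherwise Lemma 5.1, with the name $g$, gives a state $Y'\in\varphi$ with $Y\subseteq_{I(g)}Y'$ and $\lceil Y'\rceil\not\le E$. This contradicts the definition of $E$.

Now use induction on $g$. The constants, $\sqcup$ and $\sqcap$ are immediate.

*Letter $a$.* Let $\langle a\rangle s\in Y$ witness $Y\in[a]\varphi$. By $(*)$, $\lceil Y\rceil\wedge\lceil s\rceil\le E$. Since $\lceil Y\rceil\le a(\lceil s\rceil)$, rule (S) gives $\lceil Y\rceil\le a(E)$.

*Composition $g=g_1;g_2$.* Put $\psi=[g_2]\varphi$, and suppose that $Y\subseteq_{I(g_1)}Y'\in\psi$. By $(*)$ and elimination, $E_{g_2}(Y',\varphi)\le E$. So $\lceil Y'\rceil\le g_2(E)$ by induction. Elimination now gives $E_{g_1}(Y,\psi)\le g_2(E)$. By induction again, $\lceil Y\rceil\le g_1(g_2(E))$.

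*Product $g=g_1\times g_2$.* Choose $\alpha,\beta$ with $Y\in[g_1]\alpha\cap[g_2]\beta$ and $\alpha\cap\beta\subseteq\varphi$. By induction and (M4), it suffices to show
$$E_{g_1}(Y,\alpha)\wedge E_{g_2}(Y,\beta)\le E.$$
Take two disjuncts, given by $Y_1\in\alpha$ and $Y_2\in\beta$. Since $I(g_1)$ and $I(g_2)$ are disjoint, $V(Y_1)\cap V(Y_2)=V(Y)$. The meet of the two disjuncts is therefore $\lceil Y_1\cup Y_2\rceil$ with its variables outside $V(Y)$ existentially quantified. Every state containing $Y_1\cup Y_2$ lies in $\alpha\cap\beta$. Apply $(*)$ and elimination.

*Iteration $g=h^\diamond$.* Put $w=g(E)$, and suppose that $\lceil Y\rceil\not\le w$. Lemma 5.1 gives a state $Y'$ with $Y\subseteq_{I(g)}Y'$ and a $w$-maximal filter $F\ni\lceil Y'\rceil$ such that $O_F$ is a label of $Y'$. We have $Y'\notin\varphi$, since otherwise $\lceil Y'\rceil\le E\le w$. Hence
$$\omega_h\big(O_F,\{h':Y'\in[h']\mathcal S\}\big)$$
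holds. For subterms $h'$ of $h$, the induction hypothesis shows that $Y'\in[h']\mathcal S$ implies $h'\in\Delta_F$. By Lemma 3.1(b), $h(w)\in F$. But $h(w)\le w$ by (M3), a contradiction. ∎

**Proposition 5.3.** If $(e,f)$ passes the test, then $e\le f$ is valid in the partial degrees. If $e,f$ are also $\times$-free, then statement 5 of the Main Theorem holds.

*Proof.* Suppose that $e(r)\not\le f(r)$ in $H$. Lemma 5.1 gives a state $Y\ni\langle e\rangle r$ with $\lceil Y\rceil\not\le f(r)$. But $Y\in[f]\mathcal S_r$ and $E_f(Y,\mathcal S_r)\le r$, contradicting Lemma 5.2. Thus $e(r)\le f(r)$.

In the realizability model, apply Lemma 2.1(a). In the syntactic model, the conclusion says that $e\sqcap(1\star e)\le1\star f$ is derivable. ∎

## 6. Failing the test gives a finite countermodel

Let $K$ consist of the triples $v=(Y_v,O_v,m_v)$, where $Y_v$ is a state, $O_v$ is a label of it, and $0\le m_v\le|f|$. Order them by

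$$v<v'\quad\Longleftrightarrow\quad Y_v\subsetneq Y_{v'},\ \text{ or }\ Y_v=Y_{v'}\text{ and }m_v>m_{v'}.$$

For a fact $t$, let $U_t$ be the upset $\{v:t\in Y_v\}$. For a letter $a$, declare $v\in a(\varphi)$ if one of the following holds.

1. For some $\langle a\rangle s\in Y_v$, every $v'\ge v$ in $U_s$ lies in $\varphi$.
2. $a\in O_v$, and every $v'>v$ lies in $\varphi$.

Clause 1 persists upwards. If clause 2 holds at $v$, then clause 1 holds at every $v'>v$ with $s=\mathsf{tt}$, because $O_v\subseteq\Delta_{Y_v}$. So $a(\varphi)$ is an upset. Both clauses are monotone in $\varphi$ and inspect only worlds $v'\ge v$, so (M1) holds. This defines a finite Kripke model.

A letter $a$ is open at $v$ iff $a\in O_v$. Indeed, clause 2 gives one direction. For the other, if clause 1 holds with $\varphi=w_v$, then $s\notin Y_v$, so $a\in O_v$ by (3). Lemma 3.1 now gives

$$g\text{ is open at }v\quad\Longleftrightarrow\quad\omega_g\big(O_v,\{h:v\in h(K)\}\big).\tag{4}$$

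**Lemma 6.1.** For each fact $\langle g\rangle s$, we have $U_{\langle g\rangle s}\subseteq g(U_s)$.

*Proof.* Use induction on $g$. Letters follow from clause 1. Constants, $\sqcup$, $\sqcap$ and composition follow directly from the conditions on states.

Let $g=g_1\times g_2$ and $v\in U_{\langle g\rangle s}$. Choose a copy $\iota\in Y_v$ of this fact. By induction and (M1),
$$v\in g_1(U_\iota\cap U_{p_\iota})\cap g_2(U_{q_\iota}).$$
Also $U_\iota\cap U_{p_\iota}\cap U_{q_\iota}\subseteq U_s$. Thus $v\in g(U_s)$.

Let $g=h^\diamond$ and $v\in U_{\langle g\rangle s}$. Take $v'\ge v$ outside $U_s$. By (3), $\omega_h(O_{v'},\Delta_{Y_{v'}})$ holds. For subterms $h'$ of $h$, induction shows that $h'\in\Delta_{Y_{v'}}$ implies $v'\in h'(K)$. So $h$ is open at $v'$ by (4). Apply Corollary 3.2. ∎

For an upset $\varphi\subseteq K$ and $0\le m\le|f|$, put
$$\varphi^m=\{Y\in\mathcal S:(Y,O,m)\in\varphi\text{ for every label }O\text{ of }Y\}.$$
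Since every state has a label, $\varphi^m$ is an upset of $\mathcal S$. If $v\in\varphi$ and $m_v>m$, then $Y_v\in\varphi^m$.

**Lemma 6.2.** If $v\in g(\varphi)$ and $m_v\ge m+|g|$, then $Y_v\in[g]\varphi^m$.

*Proof.* Use induction on $g$. Constants, $\sqcup$ and $\sqcap$ are immediate. So is $\times$, because $\alpha\cap\beta\subseteq\varphi$ implies $\alpha^m\cap\beta^m\subseteq\varphi^m$.

For a letter $a$, every world $(Y',O',m)$ with $Y'\supseteq Y_v$ lies strictly above $v$. If clause 1 holds at $v$, its fact $\langle a\rangle s$ witnesses $Y_v\in[a]\varphi^m$. If clause 2 holds, the fact $\langle a\rangle\mathsf{tt}$ does.

For $g=g_1;g_2$, put $\psi=g_2(\varphi)^{m+|g_2|}$. Induction gives both $Y_v\in[g_1]\psi$ and $\psi\subseteq[g_2]\varphi^m$.

For $g=h^\diamond$, take a state $Y'\supseteq Y_v$ outside $\varphi^m$ and a label $O'$ of it. The world $v'=(Y',O',m+|h|)$ lies above $v$ and outside $\varphi$. By Corollary 3.2 and (4), $\omega_h(O',\{h':v'\in h'(K)\})$ holds. For subterms $h'$ of $h$, induction shows that $v'\in h'(K)$ implies $Y'\in[h']\mathcal S$. This verifies the clause for $[h^\diamond]$. ∎

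**Proposition 6.3.** If $(e,f)$ fails the test, then $e\le f$ fails in a finite Kripke model.

*Proof.* Take a state $Y\ni\langle e\rangle r$ outside $[f]\mathcal S_r$, and a label $O$ of it. Since $(U_r)^0=\mathcal S_r$, the two lemmas give $(Y,O,|f|)\in e(U_r)\setminus f(U_r)$. ∎

## 7. Realizing finite countermodels

**Proposition 7.1.** Suppose that $e\le f$ fails in a finite Kripke model.

(I) If $e$ is $0$-free, then $e\le f$ fails for some ordinary problems.

(II) If $e$ is $\times$-free, then $e\le f$ fails for some problems.

Fix any such model $K$, an upset $\varphi_*$, and a world $v_*\in e(\varphi_*)\setminus f(\varphi_*)$.

The main difficulty is $\times$. Two parallel calls may reach worlds with no least upper bound, yet their answers must jointly determine a world. We give one branch a function $\xi$ and the other a number $n$, so that together they determine $\xi(n)$.

### Histories

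Let $M=|K|\cdot2^{|K|}$. There are four disjoint kinds of *tags*: worlds $v\in K$, numbers $n<M$, functions $\xi:\{0,\dots,M-1\}\to K$, and a symbol $\infty$.

Define events and histories by simultaneous induction. An *event* is a pair $(c,\lambda)$ of a history $c$, called its *past*, and a tag $\lambda$. A *history* is a finite set of events that includes the past of each of its members.

Thus $\emptyset$ is a history, finite unions of histories are histories, and no event belongs to its own past. Put $c+\lambda=c\cup\{(c,\lambda)\}$. Write $c\sqsubseteq d$ if $c\subseteq d$ and the past of every event in $d\setminus c$ includes $c$. This relation is reflexive and transitive.

The set of worlds *announced* by $c$ is
$$W(c)=\{v_*\}\cup\{v:(b,v)\in c\text{ for some }b\}\cup\{\xi(n):(b,\xi),(b,n)\in c\text{ for some }b\}.$$
Call $c$ *good* if it has no event tagged $\infty$ and $W(b)$ has a greatest element for every history $b\subseteq c$. Otherwise call it *bad*. For good $c$, let $\pi(c)=\max W(c)$. Subhistories of good histories are good, and $\pi$ is monotone.

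**Lemma 7.2.** Let $c$ be good.

(a) If $v\ge\pi(c)$, then $c+v$ is good and $\pi(c+v)=v$. If $\lambda$ is a number or a function, then $c+\lambda$ is good and $\pi(c+\lambda)=\pi(c)$.

(b) Suppose that $d_1\sqsupseteq c+\xi$ and $d_2\sqsupseteq c+n$ are good, and that $\xi(n)\ge\pi(d_1),\pi(d_2)$. Then $d=d_1\cup d_2$ is good, $c\sqsubseteq d$, and $\pi(d)=\xi(n)$.

*Proof.* For (a), note that every proper subhistory of $c+\lambda$ lies in $c$, and that no event of $c$ has past $c$.

For (b), put $x_1=(c,\xi)$ and $x_2=(c,n)$. Each event in $d_j\setminus c$ is $x_j$ or has $x_j$ in its past. Hence $x_1\notin d_2$ and $x_2\notin d_1$.

Suppose that $y_1\in d_1\setminus c$ and $y_2\in d_2\setminus c$ have the same past. That past lies in $d_1\cap d_2$, so it contains neither $x_1$ nor $x_2$. Therefore $y_1=x_1$ and $y_2=x_2$. It follows that
$$W(d)=W(d_1)\cup W(d_2)\cup\{\xi(n)\}.$$
A subhistory $b$ of $d$ either lies in one $d_j$, and so is good, or contains both $x_1$ and $x_2$. In the latter case $\xi(n)$ is the greatest element of $W(b)$. Finally, $c\sqsubseteq d$ because $c\sqsubseteq d_1,d_2$. ∎

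### The interpretation

Choose $z_x\in\mathcal N$ for each event $x$, so that no $z_x$ is computable from finitely many of the others [9]. Let $\tau_c$ consist of a numerical code for $c$ and the tuple $(z_x)_{x\in c}$. Then $\tau_b\le_T\tau_c$ iff $b\subseteq c$. Moreover, $\tau_{b\cup c}$ is uniformly computable from $\tau_b,\tau_c$.

For an upset $\varphi$, let $A_\varphi$ contain the $\tau_c$ with $c$ good and $\pi(c)\in\varphi$. In case (I), also include $\tau_c$ for every bad $c$. In both cases,

$$c\text{ is good and }\tau_c\text{ computes an element of }A_\varphi\quad\Longrightarrow\quad\pi(c)\in\varphi.\tag{5}$$

Interpret a letter $a$ as follows. Its instances are the pairs $\langle\varphi,\tau\rangle$ with $\tau\in A_{a(\varphi)}$. The solution set of such an instance is $A_\varphi$. In case (I) this problem is ordinary, because $\emptyset+\infty$ is bad.

Below, sets are regarded as constant predicates. Thus $A\le B$ means that a computable function maps $A$ into $B$.

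**Lemma 7.3.** For every subterm $g$ of $e$ and every upset $\varphi$, we have $A_{g(\varphi)}\le g[A_\varphi]$.

*Proof.* The sets $A_\varphi$ increase with $\varphi$. Goodness and $\pi$ are computable from the code of a history, so $A_{\alpha\cup\beta}\le A_\alpha\vee A_\beta$.

Use induction on $g$ and Lemma 2.1. For a letter, send $\tau$ to $\langle\langle\varphi,\tau\rangle,\mathrm{id}\rangle$. The cases $1,\top,\sqcup,\sqcap$ and composition follow from (M2). For $h^\diamond$, induction on $j$ and (M3) give $A_{\varphi_j}\le h^\diamond[A_\varphi]$ for the approximants $\varphi_j$ of §2.1, and these stabilize.

The constant $0$ occurs only in case (II), where $A_\emptyset=\emptyset$.

Products occur only in case (I). There, taking unions of histories gives $A_\alpha\wedge A_\beta\le A_{\alpha\cap\beta}$. For $\alpha\cap\beta\subseteq\varphi$, induction and (M4) give
$$A_{g_1(\alpha)\cap g_2(\beta)}\le g_1[A_\alpha]\wedge g_2[A_\beta]\le(g_1\times g_2)[A_\varphi].$$
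Take the join over the finite nonempty set of such pairs $(\alpha,\beta)$. ∎

**Lemma 7.4.** Let $g$ be any term, let $c$ be good with $\pi(c)\notin g(\varphi)$, and let $u\le_T\tau_c$ be an instance of $g$. Then there is a good $d\sqsupseteq c$ such that $\pi(d)\notin\varphi$ and $\tau_d$ computes a solution to $u$.

*Proof.* Use induction on $g$. The cases $0$ and $\top$ are vacuous. For $1$, take $d=c$. For $\sqcup$, use the component selected by $u$. For $\sqcap$, use a component $g_j$ with $\pi(c)\notin g_j(\varphi)$.

*Letter $a$.* Write $u=\langle\psi,\tau\rangle$. By (5), $\pi(c)\in a(\psi)$. Since $\pi(c)\notin a(\varphi)$, rule (S) gives a world $v\ge\pi(c)$ in $\psi\setminus\varphi$. Take $d=c+v$. Then $\tau_d$ is itself a solution.

*Composition $g_1;g_2$.* Write $u=\langle u_1,k\rangle$. Induction, with the upset $g_2(\varphi)$, gives a good $d_1\sqsupseteq c$ with $\pi(d_1)\notin g_2(\varphi)$ and a solution $x\le_T\tau_{d_1}$ to $u_1$. Apply induction again to $k\cdot x$ at $d_1$.

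*Iteration $g=h^\diamond$.* Use a subsidiary induction on the generation of $u\in\operatorname{dom}h^\diamond$, for all $c$ at once. By (M3), $\pi(c)\notin\varphi\cup h(g(\varphi))$. If $u$ is trivial, take $d=c$. Otherwise $u$ is a tagged pair $\langle u_1,k\rangle$. Argue as for composition, using the main hypothesis for $u_1$ and the subsidiary hypothesis for $k\cdot x$.

*Product $g_1\times g_2$.* Write $u=\langle u_1,u_2\rangle$. For a number or function $\lambda$, let $\alpha_j(\lambda)$ be the upset generated by
$$\{\pi(d):d\sqsupseteq c+\lambda\text{ is good and }\tau_d\text{ computes a solution to }u_j\}.$$
Then $\pi(c)\in g_j(\alpha_j(\lambda))$. Otherwise the induction hypothesis at $c+\lambda$ would contradict the definition of $\alpha_j(\lambda)$.

There are at most $2^{|K|}$ upsets. So there are an upset $\beta$ and a set $D$ of $|K|$ numbers with $\alpha_2(n)=\beta$ for all $n\in D$. Choose $\xi$ mapping $D$ onto $K$, and put $\alpha=\alpha_1(\xi)$.

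We have $\pi(c)\in g_1(\alpha)\cap g_2(\beta)$ but $\pi(c)\notin g(\varphi)$. Hence there is $v\in(\alpha\cap\beta)\setminus\varphi$. Choose $n\in D$ with $\xi(n)=v$. Since $v\in\alpha_1(\xi)\cap\alpha_2(n)$, there are good histories $d_1\sqsupseteq c+\xi$ and $d_2\sqsupseteq c+n$ such that $\pi(d_j)\le v$ and $\tau_{d_j}$ computes a solution to $u_j$. By Lemma 7.2(b), $d=d_1\cup d_2$ is as required. ∎

*Proof of Proposition 7.1.* The computable point $\tau_\emptyset$ belongs to $A_{e(\varphi_*)}$. By Lemma 7.3, $e[A_{\varphi_*}]$ has a computable element.

Suppose that $e\le_Wf$. Then $f[A_{\varphi_*}]$ has a computable element $\langle u,k\rangle$. Lemma 7.4, with $c=\emptyset$, gives a good $d$ with $\pi(d)\notin\varphi_*$ and a solution $y\le_T\tau_d$ to $u$. But $k\cdot y\in A_{\varphi_*}$, contradicting (5). ∎

*Proof of the Main Theorem.* Propositions 7.1, 6.3 and 5.3 give $1\Rightarrow2\Rightarrow3\Rightarrow1$. Clearly $1\Rightarrow4$, and for $0$-free $e$, Proposition 7.1(I) gives $4\Rightarrow2$. For $\times$-free terms, Proposition 5.3 gives $3\Rightarrow5$, and the soundness of $\mathsf{RSKA}$ gives $5\Rightarrow1$. ∎

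## 8. Axiomatization and upper bounds

Ordinary problems satisfy

$$0\sqcup g=g\sqcup0=g,\qquad 0^\diamond=1,\qquad 0\circ g=g\circ0=0\quad(\circ\in\{\sqcap,\star,\times\}).\tag{6}$$

In particular, $0\star g$ has no instance, because every instance of $g$ has a solution. These rules rewrite any $\top$-free term, in polynomial time, to $0$ or to a $0$-free term.

### Proof of Theorem A

Soundness follows from that of $\mathsf{RSKA}$ and from (6).

For completeness, first note that the $\times$-free equations (6) are derivable in $\mathsf{RSKA}_0$. For $0^\diamond\le1$, apply the induction axiom to $0^\diamond\sqcap(1\star0)\le1$. The others are immediate.

Rewriting inside a term is permitted because all operations are provably monotone. For $\diamond$, if $a\le b$, then $b^\diamond\star a\le b^\diamond$. Induction gives $a^\diamond\sqcap(b^\diamond\star a^\diamond)\le b^\diamond$. Since $1\le b^\diamond$, this yields $a^\diamond\le b^\diamond$.

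Now let $e\le f$ be valid. We may assume that $e$ is $0$ or is $0$-free. The first case is an axiom. In the second, the implication $4\Rightarrow5$ of the Main Theorem gives a derivation without $\top$. ∎

### Upper bounds in Theorems B and C

By (6) and the Main Theorem, it suffices to decide the test. The pointed case reduces to the ordinary case by substituting $1\sqcup a$ for each letter $a$. Indeed, $1\sqcup P$ is always pointed, and it is equivalent to $P$ when $P$ is pointed.

Suppose that $e,f$ are $\times$-free. By (2), states and labels have polynomial size and can be enumerated in polynomial space. We evaluate statements of the form

$$Y\in[g_1]\cdots[g_m]\varphi,\qquad\varphi\in\{\mathcal S,\mathcal S_r\},$$

by applying the clause for $g_1$. For a composition, replace $[g;h]$ by $[g][h]$. Each clause loops over states, labels, facts or subterms, and makes recursive calls of the same form with strictly smaller $\sum_j|g_j|$. The recursion has depth at most $|f|$, and each level uses polynomial space. So the test is in PSPACE.

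In general, $|\mathcal S|\le2^{n^{O(n)}}$. We verify $Y\in[g]\varphi$ nondeterministically, with $\varphi$ listed explicitly.

- For $\times$, guess $\alpha,\beta$.
- For $g_1;g_2$, guess an upset $\psi$, and verify $Y\in[g_1]\psi$ and $\psi\subseteq[g_2]\varphi$.
- For $\diamond$, guess for each $Y'$ a set of subterms $h$, verify $Y'\in[h]\mathcal S$ for these, and check the required instances of $\omega$.

The other clauses are checked directly. Correctness follows from monotonicity. The recursion has depth at most $n$ and branching $O(n|\mathcal S|)$, so it takes doubly exponential time. ∎

## 9. Lower bounds

### 9.1 PSPACE-hardness over $\sqcup,\star$

The existential gadget below is in the spirit of defender's forcing [7].

Take a quantified Boolean formula $Q_1x_1\cdots Q_nx_n\,\theta$, with $\theta$ in conjunctive normal form. Use the literals and new symbols $c_1,\dots,c_{n+1}$ as letters. Let $\Theta$ result from $\theta$ by replacing conjunction by $;$ and disjunction by $\sqcup$. Define

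$$L_{n+1}=c_{n+1};x_1;\bar x_1;\cdots;x_n;\bar x_n,\qquad L_i=c_i;(x_i\sqcup\bar x_i);L_{i+1}.$$

If $Q_i=\forall$, put $R_i=c_i;(x_i\sqcup\bar x_i)$. If $Q_i=\exists$, put

$$R_i=\big(c_i;(x_i\sqcup(\bar x_i;L_{i+1}))\big)\ \sqcup\ \big(c_i;(\bar x_i\sqcup(x_i;L_{i+1}))\big).$$

Let $e=L_1$ and $f=R_1;\cdots;R_n;\Theta;L_{n+1}$. These terms have polynomial size.

**If the formula is true, then $e\le f$ is valid for all problems.** We describe the reduction. Before $R_i$, it holds the remaining instance of $L_i$. It also holds instances of $c_1,\dots,c_{i-1}$ and of literals $\ell_1,\dots,\ell_{i-1}$ that leave the quantified formula true.

At an existential step it first chooses a literal $\ell\in\{x_i,\bar x_i\}$ preserving truth, and selects the summand $c_i;(\ell\sqcup(\bar\ell;L_{i+1}))$. At every step it passes on the instance of $c_i$, and then the resulting instance of $x_i$ or $\bar x_i$. The invariant is preserved unless the step is existential and this literal is $\bar\ell$.

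In that exceptional case the reduction passes on the entire remaining instance of $L_{i+1}$. It thereby obtains a solution to $e$ and instances of all letters. It fills the remaining factors of $f$ with these instances and ignores their solutions.

If the exception never occurs, the reduction reaches $\Theta$ with instances of literals satisfying $\theta$. These give an instance of $\Theta$. It then passes on the instance of $L_{n+1}$ and obtains a solution to $e$.

**If the formula is false, then $e\le f$ fails for ordinary problems.** Let $K$ consist of the sequences $(\ell_1,\dots,\ell_j)$ with $0\le j\le n$ and $\ell_i\in\{x_i,\bar x_i\}$, ordered by extension. Define

$$\ell(\varphi)=\{s\in\varphi:\ell\text{ occurs in }s\},$$
$$c_i(\varphi)=\{s:\text{every }s'\ge s\text{ of length at least }i\text{ lies in }\varphi\}.$$

These maps are monotone and satisfy (M1). Since $c_{n+1}(\varphi)=K$, downward induction gives $L_i(\emptyset)=K$ for all $i$.

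Put $\psi_n=\Theta(K)$ and $\psi_{i-1}=R_i(\psi_i)$, so that $\psi_0=f(\emptyset)$. We claim that if $s\in\psi_i$ has length $i$, then the quantified formula remaining after $s$ is true. This is clear for $i=n$.

Let $s\in\psi_{i-1}$ have length $i-1$. At a universal step, both children of $s$ lie in $\psi_i$. At an existential step, suppose that $s$ satisfies the summand $c_i;(\ell\sqcup(\bar\ell;L_{i+1}))$. The child $s\ell$ does not contain $\bar\ell$, so it lies in $\psi_i$. This proves the claim by downward induction.

The empty sequence therefore lies in $e(\emptyset)\setminus f(\emptyset)$, and Proposition 7.1(I) applies.

Pradic [13] proved PSPACE-hardness for the pointed degrees. This completes Theorem B. ∎

### 9.2 NEXPTIME-hardness with $\times$

The two factors of a product act as players who cannot communicate, as in [12].

We use the following NEXPTIME-complete problem [3]. Given tiles with horizontal and vertical compatibility relations, and $n$ prescribed tiles at the start of the first row, decide whether the $2^n\times2^n$ square can be tiled.

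Let the bit vectors $x,y$ encode cells, and let $s,t$ encode tiles. There is a polynomial-size formula $\theta(x,s,y,t)$ in negation normal form expressing these conditions:

- $s,t$ encode tiles, and $s$ is the prescribed tile if $x$ is a prescribed cell;
- if $x=y$, then $s=t$;
- if $y$ is the right or upper neighbour of $x$, then $s,t$ are compatible in that direction.

A tiling exists iff there are functions $F,G$ with $\theta(x,F(x),y,G(y))$ for all $x,y$.

Take letters $a_\ell,b_\ell$ for each literal $\ell$. Let $R_1$ be the sequential composite of the terms $a_z\sqcap a_{\bar z}$ for the bits $z$ of $x$, followed by the terms $a_z\sqcup a_{\bar z}$ for the bits $z$ of $s$. Define $R_2$ likewise from $y,t$. Obtain $\Theta$ from $\theta$ by replacing $\ell,\wedge,\vee$ by $b_\ell,\sqcap,\sqcup$. Let $e$ be the meet of $1$ and all the terms $a_\ell;b_\ell$, and put

$$f=(R_1\times R_2);\Theta.$$

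Suppose that $F,G$ exist. An instance of $e$ supplies, for each $\ell$, an instance of $a_\ell$ whose solutions yield instances of $b_\ell$. Use these in $R_1$. The answers to the meets determine $x$, and we choose the joins according to $F(x)$. Do the same in $R_2$ with $G$. The answers yield instances of $b_\ell$ for all literals of a satisfying assignment, and hence an instance of $\Theta$. We have thus computed an instance of $f$. The backward map answers the component $1$ of $e$.

Conversely, suppose that $e\le f$ is valid. Choose Turing-independent points $z_\ell$. Let $a_\ell$ have one computable instance, with unique solution $z_\ell$. Let $b_\ell$ have the unique instance $z_\ell$, with a computable solution. Then $e$ has a computable instance, and hence so does $f$. Fix one.

For each $x$, its $R_1$-component has exactly one solution whose meet tags spell $x$. Let $F(x)$ record the joins selected along that solution. Define $G$ likewise. For any $x,y$, the two solutions compute an instance of $\Theta$. They are themselves computable from the $z_\ell$ with $\ell$ true under $(x,F(x),y,G(y))$. By independence and induction on $\theta$, this assignment satisfies $\theta$. So a tiling exists.

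This completes Theorem C. ∎

## 10. Remaining questions

With $\times$, the exact complexity and an algebraic axiomatization remain open. Our realization argument does not cover partial degrees when the left-hand term contains both $0$ and $\times$. We do not treat finite parallelization. Pradic's conjecture also proposes a particular optimization of Spoiler strategies as a route to PSPACE; we prove the complexity assertion by another route and make no claim about that optimization.
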